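\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rcas}{\mathsf{RCA}_0^*}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\ipp}{\mathsf{IPP}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\stcoh}{\mathsf{StCOH}}
\newcommand{\ind}{\mathsf I\Sigma^0}
\newcommand{\ls}{\mathsf{LS}}
\newcommand{\J}{\mathsf J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Locating logical strength in analysis without rates}
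\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund, Pischke and Uftring have shown that most of one-dimensional analysis is conservative over $\rca$ when reals are Cauchy sequences without a rate. We remove the restriction to one dimension and determine how far the approach reaches. A statement about points, open sets and continuous functions follows from the strong cohesive principle precisely if its version with rates follows from $\wkl_0^*$ and the existence of the halting set. The equivalences with strong cohesiveness extend to compact metric spaces. They come to include the theorems of Brouwer and Schauder and, over the pigeonhole principle, those of Peano and Hahn-Banach. We also treat three cases that were left open. Tietze's theorem is provable in $\rca$. The Baire category theorem is equivalent to $\Sigma^0_2$-induction over the pigeonhole principle. The existence of the limit superior has the first-order strength of Peano arithmetic, but it does not imply weak K\H{o}nig's lemma.
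\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reverse mathematics classifies theorems by the axioms that their proofs require. In analysis, the outcome can depend on the way in which objects are coded. The classical choice, as in Simpson's book~\cite{simpson}, equips each Cauchy sequence with a rate of convergence. A.~Freund, N.~Pischke and P.~Uftring~\cite{fpu} have studied the alternative of \emph{slow} Cauchy sequences, which have no rate. They found that the main theorems about the real line fall into two clusters, unless they are provable in~$\rca$. One is equivalent to the infinite pigeonhole principle~$\ipp$. The other is equivalent to the strong cohesive principle $\stcoh=\coh+\ipp$, which is $\Pi^0_3$-conservative over~$\rca$.

The results of~\cite{fpu} are obtained theorem by theorem, and they cover almost all of Simpson's one-dimensional analysis. Several variables and general spaces are left to future work, as is the exact strength of some exceptions. One may hope that all of elementary analysis fits into a single conservative theory. We show that this fails, and we characterize the statements that $\stcoh$ does prove.

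Consider any sentence $\varphi$ about points, open sets, continuous functions and countable families of these, in spaces such as $\R^m$, $\ell_2$ or $C[0,1]$ (see Definition~\ref{def:language}). It has a slow reading~$\varphi^s$ and a classical reading~$\varphi^c$. Let $\rcas$ and $\wkl_0^*$ be the versions of $\rca$ and $\wkl_0$ in which $\Sigma^0_1$-induction is replaced by bounded induction and exponentiation~\cite{simpson-smith}. Let $\J$ assert that the halting set $\emptyset'$ exists, and let $\ls$ assert that each bounded sequence of slow reals has a limit superior. Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:ls}) is that the two entries in each of the following lines are equivalent:
\[
\begin{array}{l|l}
\varphi^s\text{ is provable in}&\varphi^c\text{ is provable in}\\ \hline
\rca+\ipp&\rcas+\J\\
\rca+\stcoh&\wkl_0^*+\J\\
\rca+\ind_2&\rca+\J\\
\rca+\ind_2+\coh&\wkl_0+\J\\
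\rca+\ls&\aca
\end{array}
\]
In particular, slow analysis inherits what $\wkl_0$ proves in any dimension, at the price of at most $\Sigma^0_2$-induction beyond~$\stcoh$. No true sentence $\varphi^s$ implies weak K\H{o}nig's lemma (Corollary~\ref{cor:no-wkl}). Furthermore, $\stcoh$ is optimal for the $\Pi^1_2$-theorems of~$\wkl_0$: it proves the slow reading whenever the latter is $\Pi^1_1$-conservative over $\rca+\ipp$ (Theorem~\ref{thm:optimal}).

For the central theorems, no additional induction is needed. We show that the cluster of $\stcoh$ contains
\begin{itemize}[label=--]
\item the theorems of Bolzano-Weierstrass, Heine-Borel and Arzel\`a-Ascoli, uniform continuity and the maximum principle, all for compact metric spaces (Theorem~\ref{thm:compact}),
\item the fixed point theorems of Brouwer and Schauder (Theorem~\ref{thm:brouwer}),
\item the theorems of Peano and Hahn-Banach (over $\rca+\ipp$; Theorem~\ref{thm:peano}).
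\end{itemize}
Concerning the exceptions in~\cite{fpu}, we prove the following:
\begin{itemize}[label=--]
\item Tietze's theorem and paracompactness hold in $\rca$, for all spaces (Section~\ref{sect:base}). They were known for~$\R$ under $\ind_2$ and $\ipp$, respectively.
\item The Baire category theorem is equivalent to $\ind_2$ over $\rca+\ipp$ (Theorem~\ref{thm:baire}). So it cannot be combined with the intermediate value theorem in a conservative theory, although each is conservative by itself.
\item The principle $\ls$ is strictly weaker than arithmetical comprehension but has the same $\Pi^1_1$-consequences (Theorem~\ref{thm:ls} and Corollary~\ref{cor:ls}). The previous bounds were $\ind_2$ and $\aca$.
\end{itemize}

Two limitations remain. First, our characterization assumes~$\ipp$. In particular, we do not classify the Baire category theorem over $\rca$ alone. Secondly, the sentences $\varphi$ speak about arbitrary families, not about the uniformly Cauchy sequences of~\cite{fpu}. Theorems that depend on this uniformity are proved directly.

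Let us turn to related work. In computable analysis, the link between slow convergence and the Turing jump is due to C.-K.~Ho~\cite{ho}, M.~Ziegler~\cite{ziegler} and V.~Brattka~\cite{brattka}. Whether it explains the results of~\cite{fpu} is raised as a question there, and the possibility of such a lift is pointed out for the Heine-Borel theorem. Our work relies most on D.~Belanger~\cite{belanger}. Following Jockusch and Stephan~\cite{jockusch-stephan}, he identified $\coh$ with weak K\H{o}nig's lemma for $\Delta^0_2$-sets, and he formalized Friedberg's jump inversion. The optimality result rests on a theorem of Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama~\cite{fkwy}, who also apply it to conservation via $\Delta^0_2$-sets. The relation between $\stcoh$ and Bolzano-Weierstrass was found by A.~Kreuzer~\cite{kreuzer}, and the one between $\Sigma^0_2$-induction and the limit superior by U.~Kohlenbach~\cite{kohlenbach}. Further sources are named where we use them.

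\subsection*{Terminology}
A class is a definable collection of numbers, which need not exist as a set. Set parameters are allowed in $\Sigma^0_n$-formulas, while $\Sigma_n(A)$ allows only~$A$. Number parameters are always allowed. The code of a tuple bounds its entries. We write $u^+=\max(u,0)$ and give $\R^m$ the maximum norm. As in~\cite{fpu}, families carry no uniformity condition, while sequences of points or functions do.

\section{The model of $\Delta^0_2$-sets}

In this section, we recall how a model of $\rca+\ipp$ relates to its $\Delta^0_2$-definable sets. We then determine which countable structures arise in this way.

The principle $\ipp$ says that any finite colouring of $\N$ has an infinite colour class. It is equivalent to $\Sigma^0_2$-bounding. The principle $\coh$ says that any sets $R_0,R_1,\ldots$ admit an infinite set that is, for each~$i$, almost contained in $R_i$ or in its complement.

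Each $\Sigma^0_2$-class is the projection of a $\Pi^0_1$-class $P=\{t:\forall v\,\theta(t,v)\}$ with bounded~$\theta$. Throughout the paper, we approximate such a class by the finite sets
\[
P_i=\{t\leq i:\theta(t,v)\text{ for all }v\leq i\}.
\]

\begin{lemma}[$\rca$]\label{lem:basic}
(a) For each $k$, we have $P_i\cap[0,k]=P\cap[0,k]$ for all large~$i$.

(b) If $\psi$ is $\Sigma^0_2$ with $\forall n\exists m\,\psi(n,m)$, some function $F$ with $\Delta^0_2$-graph satisfies $\psi(n,F(n))$ for all~$n$.

(c) If $\psi$ is $\Sigma^0_2$, there is a set $U$ such that $\psi(p)$ holds precisely when we have $(n,p)\in U$ for all large~$n$.
\end{lemma}
\begin{proof}
(a) The finite set $[0,k]\backslash P$ exists by bounded $\Sigma^0_1$-comprehension. By $\Sigma^0_1$-bounding, its elements are refuted below a common bound.

(b) Write $\psi(n,m)$ as $\exists u\,(n,m,u)\in P$. Let $F(n)$ be the first entry of the least pair $(m,u)$ with $(n,m,u)\in P$. By $\Sigma^0_1$-bounding, the graph is~$\Sigma^0_2$. As $F$ is total, it is also~$\Pi^0_2$.

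(c) Write $\psi(p)$ as $\exists u\forall v\,\theta(p,u,v)$. Let $u(p,n)$ be the least $u\leq n$ with $\theta(p,u,v)$ for all $v\leq n$, or $n+1$ if there is none. This is non-decreasing in $n$, and it is eventually constant precisely when $\psi(p)$ holds. Put $(n,p)\in U$ if $u(p,n)=u(p,n+1)$.
\end{proof}

For $\M\vDash\rca$, let $\M^\Delta$ be the structure with the same numbers whose sets are the $\Delta^0_2$-classes of~$\M$. We quote the following from Section~2 and Theorem~3 of~\cite{belanger} (see also Section~1 of~\cite{fkwy}).

\begin{proposition}\label{prop:belanger}
Assume $\M\vDash\rca+\ipp$.

(a) We have $\M^\Delta\vDash\rcas+\J$. The $\Sigma^0_1$-classes of $\M^\Delta$ are the $\Sigma^0_2$-classes of~$\M$. Hence $\M^\Delta\vDash\rca$ is equivalent to $\M\vDash\ind_2$.

(b) We have $\M\vDash\coh$ if and only if $\M^\Delta\vDash\wkl$, if and only if any two disjoint $\Sigma^0_2$-classes of $\M$ are separated by a $\Delta^0_2$-class.
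\end{proposition}

The next result provides a converse. Its single step is a form of Belanger's jump inversion. We give a proof because we need the inverting sets to be generic.

\begin{proposition}\label{prop:inversion}
Any countable $\mathcal N\vDash\rcas+\J$ is equal to $\M^\Delta$ for some model $\M\vDash\rca+\ipp+\neg\wkl$.
\end{proposition}
\begin{proof}
We use that $\rcas$ proves $\Sigma^0_1$-bounding. Call $A\in\mathcal N$ low if its jump $A'$ lies in~$\mathcal N$. In this case, all $\Sigma_1(A)$-classes are sets of $\mathcal N$ and hence satisfy induction. Given a low $A$ and any $C\in\mathcal N$, we construct a $G\in\mathcal N$ such that $A\oplus G$ is low and $C$ is $\Delta_1(A'\oplus G)$.

Work in $\mathcal N$, and let $(W_e)$ list the $\Sigma_1(A)$-classes of binary strings that are closed under extension. A string decides $e$ if it lies in $W_e$ or has no extension in~$W_e$. Given $\sigma$, use $\Sigma_1(A)$-induction to find an extension that lies in $W_e$ for as many $e\leq|\sigma|$ as possible. It decides all $e\leq|\sigma|$. Let $\sigma^*$ be the least extension that decides all these~$e$. The map $\sigma\mapsto\sigma^*$ is $\Delta_1(A')$. By a run we mean a finite sequence of strings in which $\sigma_0$ is empty and $\sigma_{j+1}$ is $\sigma_j^*$ followed by the first $|\sigma_j|+1$ bits of~$C$.

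Any two runs are compatible, and each can be prolonged. The strings in runs have unbounded length. Otherwise $|\sigma_j|\geq j$ would give a bound on the codes of all runs, so that bounded induction would yield a longest run. Thus the union $G$ of these strings is $\Delta^0_1$ and lies in~$\mathcal N$. Each $e$ is decided by an initial segment of~$G$. So the class of $e$ such that $G$ meets $W_e$ is $\Delta^0_1$, which makes $A\oplus G$ low. A sequence that begins with the empty string is a run precisely if each $\sigma_{j+1}$ is the initial segment of $G$ of length $|\sigma_j^*|+|\sigma_j|+1$. This shows that $C$ is $\Delta_1(A'\oplus G)$.

Now list the sets of $\mathcal N$ as $(C_k)_{k\in\omega}$. The set $A_0=\emptyset$ is low by~$\J$. Put $A_{k+1}=A_k\oplus G_k$, where $G_k$ is constructed from $A_k$ and~$C_k$. Let $\M$ consist of the sets that are $\Delta_1(A_k)$ for some~$k$. Its $\Sigma^0_1$-classes are sets of~$\mathcal N$, and so its $\Sigma^0_2$-classes are $\Sigma^0_1$ in~$\mathcal N$. This yields $\M\vDash\rca+\ipp$ and $\M^\Delta\subseteq\mathcal N$. Conversely, $\M^\Delta$ contains $A_k'$ and~$G_k$, and hence~$C_k$.

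Finally, $\wkl_0$ provides an $h\colon\N\to\{0,1\}$ with $h(e)\neq\{e\}(e)$ whenever the computation $\{e\}(e)$ halts. We recall the familiar reason why no $A_k$ computes such a function. For $k=0$ this holds by diagonalization. Assume that $h=\Gamma^{A_k\oplus G_k}$ is one, where the functional $\Gamma$ has values in~$\{0,1\}$. Then $G_k$ does not meet the class of $\rho$ with $\Gamma^{A_k\oplus\rho}(e)=\{e\}(e)$ for some~$e$. So some initial segment $\tau$ of $G_k$ has no extension in this class. Given~$e$, search for an extension $\rho$ of $\tau$ such that $\Gamma^{A_k\oplus\rho}(e)$ halts, and return the value. This computes such a function from~$A_k$.
\end{proof}

\section{From classical to slow analysis and back}

In this section, we extend the definitions of~\cite{fpu} to metric spaces. We show that slow analysis in $\M$ is classical analysis in~$\M^\Delta$, and we derive our main result.

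In Definition~II.5.1 of~\cite{simpson}, a metric is given by a sequence of reals. We read this with the notion of sequence from Definition~7.1 of~\cite{fpu}.

\begin{definition}
A space $X$ consists of a non-empty set $A\subseteq\N$ and rationals $d_i(a,b)$ that are Cauchy in $i$, uniformly in $a,b\in A$, such that the reals $d(a,b)=(d_i(a,b))_i$ form a pseudometric. A point is a sequence $x=(x_i)$ in $A$ that is Cauchy for~$d$. We put $d(x,y)=(d_i(x_i,y_i))_i$ and identify points of distance zero. A family of points $x_n=(x_{ni})_i$ is a sequence if it is Cauchy in $i$ uniformly in~$n$. The space is compact if each $\varepsilon>0$ admits a finite subset of $A$ whose $\varepsilon$-balls cover~$A$.
\end{definition}

Call $i$ \emph{$\eta$-accurate} if $|d_j(a,b)-d_k(a,b)|\leq\eta$ holds for all $a,b$ and all $j,k\geq i$. For rational $\eta>0$, this is a $\Pi^0_1$-property of all large~$i$. It entails $|d_j-d|\leq\eta$ for $j\geq i$. When two spaces are present, we mean accuracy for both. Using accurate indices, one sees that the triangle inequality extends to points and that $x_i$ converges to~$x$.

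\begin{definition}
An open set is coded by a set $U\subseteq\N\times A\times\Q_{>0}$. It is the union of the balls $B_r(a)$ with $(n,a,r)\in U$ for all large~$n$.

Let $Y$ be a second space with dense set~$B$. A function code is a map $(c,i)\mapsto f(c)_i$ from $A\times\N$ to~$B$. We write $x\in\dom(f)$ if each $\varepsilon>0$ admits an $N$ with
\[
d(f(c)_i,f(c')_j)<\varepsilon\quad\text{for all }c,c'\in A\cap B_{1/N}(x)\text{ and }i,j\geq N.
\]
In this case we set $f(x)=(f(x_i)_i)_i$. A continuous function on $D\subseteq X$ is a code with $D\subseteq\dom(f)$. A family of continuous $f_n\colon X\to Y$ is a sequence if all $x$ and $\varepsilon>0$ admit an $N$ with $d(f_n(c)_i,f_n(c)_j)<\varepsilon$ for all $n$, all $c\in A\cap B_{1/N}(x)$ and all $i,j\geq N$.
\end{definition}

So $x\in\dom(f)$ with $f(x)=y$ means that $f(c)_i$ tends to $y$ for $c\to x$ and $i\to\infty$. For $\R$, these are the definitions of~\cite{fpu}. By truncating approximations, we can treat a closed rational interval either as a subset of $\R$ or as a space.

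We recall the classical notions from Sections~II.5 and~II.6 of~\cite{simpson}. A point is a sequence $(b_k)$ with $d(b_k,b_l)\leq2^{-k}$ for $k\leq l$. An open set is the union of a $\Sigma^0_1$-class of balls. Write $(a',r')<(a,r)$ for $d(a,a')+r'<r$. A continuous function is given by a $\Sigma^0_1$-relation $(a,r)\Phi(b,s)$ with two properties:
\begin{enumerate}[label=(C\arabic*)]
\item From $(a,r)\Phi(b,s)$ and $(a,r)\Phi(b',s')$ we get $d(b,b')\leq s+s'$.
\item The relation persists when we decrease $(a,r)$ or increase $(b,s)$.
\end{enumerate}
A point $x$ is in the domain if there are $(a,r)\Phi(b,s)$ with $x\in B_r(a)$ and arbitrarily small~$s$. The value is the $y$ with $d(y,b)\leq s$ whenever $(a,r)\Phi(b,s)$ and $x\in B_r(a)$.

The next two lemmas translate between the two kinds of function. They need neither compactness nor~$\ipp$, and they are uniform in a number parameter.

\begin{lemma}[$\rca$]\label{lem:to-balls}
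Each function code $f$ admits a $\Sigma^0_2$-class $R$ as follows:
\begin{enumerate}[label=(\alph*)]
\item For $(a,r,b,s)\in R$ there is an $N$ with $d(f(c)_i,b)\leq s$ for all $c\in A\cap B_r(a)$ and $i\geq N$.
\item For $x\in\dom(f)$ and rational $s>0$, some $(a,r,b,s)\in R$ has $x\in B_r(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $(a,r,b,s)$ into $R$ if there are $\eta>0$ and an $\eta$-accurate $N$ with
\[
d_N(c,a)<r+\eta\quad\Rightarrow\quad d_N(f(c)_i,b)\leq s-\eta\qquad\text{for all }c\in A\text{ and }i\geq N.
\]
Then (a) is immediate. For (b), take a rational $r>0$ and an $N$ with $d(f(c)_i,f(x))<s/4$ for $c\in B_{4r}(x)$ and $i\geq N$. Pick $a\in B_r(x)$ and $b\in B_{s/4}(f(x))$. Put $\eta=\min(r,s/4)$ and increase $N$ so that it is $\eta$-accurate. The premise above yields $c\in B_{4r}(x)$ and hence $d_N(f(c)_i,b)\leq s/2+\eta\leq s-\eta$.
\end{proof}

\begin{lemma}[$\rca$]\label{lem:from-balls}
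Let $R\subseteq A\times\Q_{>0}\times B\times\Q_{>0}$ be a $\Sigma^0_2$-class. Assume that $d(b,b')\leq s+s'$ holds for any $(a,r,b,s),(a',r',b',s')\in R$ such that $B_r(a)\cap B_{r'}(a')$ meets~$A$. Then there is a function code $f$ such that each $(a,r,b,s)\in R$ admits an $N$ with
\[
d(f(c)_i,b)\leq5s\quad\text{for all }c\in A\cap B_{r/3}(a)\text{ and }i\geq N.
\]
\end{lemma}
\begin{proof}
Let $R$ be the projection of a $\Pi^0_1$-class $P$ of tuples $t=(a_t,r_t,b_t,s_t,u)$. Given $c$ and $i$, call $t\in P_i$ relevant if $d_i(c,a_t)<r_t/2$. Call it good if it is relevant and $d_i(b_t,b_{t'})\leq2(s_t+s_{t'})$ holds for all relevant $t'<t$. Put $f(c)_i=b_t$ for a good $t$ with minimal~$s_t$. If no tuple is good, use a fixed element of~$B$.

Fix $t\in P$. Take $\eta>0$ below $s_t$ and below $r_{t'}/6$ for all tuples $t'\leq t$. Let $N$ be $\eta$-accurate with $P_i\cap[0,t]=P\cap[0,t]$ for $i\geq N$. For $c\in B_{r_t/3}(a_t)$ and $i\geq N$, the tuple $t$ is relevant. Any relevant $t'<t$ lies in $P$ and has $c\in B_{r_{t'}}(a_{t'})$. The assumption gives $d_i(b_t,b_{t'})\leq s_t+s_{t'}+\eta$, so that $t$ is good. The selected tuple $t^*$ is also good and has $s_{t^*}\leq s_t$. If it differs from $t$, the condition on the larger of the two yields $d(b_{t^*},b_t)\leq4s_t+\eta\leq5s_t$.
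\end{proof}

\begin{definition}\label{def:language}
Fix some spaces. A formula of analysis has variables for numbers, for points, and for families of points, of open sets and of continuous functions. Each function $f_n$ comes with a set $D_n=\bigcap_mU_{nm}$ on which it is defined, for a family of open sets~$U_{nm}$. The atomic formulas are those of first-order arithmetic as well as
\[
a\in A,\qquad d(x,y)<q,\qquad x\in U_n,\qquad x\in D_n\land f_n(x)=y.
\]
Here $x$ and $y$ are point variables, members of families or elements of the dense sets. All connectives and quantifiers are allowed. We write $\varphi^s$ for the reading with the slow notions and $\varphi^c$ for the one with the classical notions. For a sentence of analysis, we also require that $A$ and $d_i$ are elementary recursive and that $\rcas$ proves them to define a pseudometric with rate~$2^{-i}$.
\end{definition}

The usual presentations of $\R^m$, Baire space, $\ell_1$, $\ell_2$ and $C[0,1]$ meet this requirement. Algebraic operations, limits, derivatives and integrals can be expressed through rational approximations.

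Any space in $\M$ is a classical space in~$\M^\Delta$. Indeed, Lemma~\ref{lem:basic}(b) selects $2^{-k-1}$-accurate indices $i(k)$, and $(d_{i(k)}(a,b))_k$ converges to $d(a,b)$ with the classical rate.

\begin{theorem}\label{thm:transfer}
Consider $\M\vDash\rca+\ipp$ and a closed formula $\varphi$ of analysis over any spaces in~$\M$. Then $\M\vDash\varphi^s$ is equivalent to $\M^\Delta\vDash\varphi^c$.
\end{theorem}
\begin{proof}
We match each object on either side with one on the other side, so that atomic formulas are preserved. All constructions are uniform and thus apply to families. The result then follows by induction over formulas.

A slow point $x$ matches a classical point $(b_k)$ if $d(b_k,x)\leq2^{-k}$ holds for all~$k$. This preserves distances. Given~$x$, use Lemma~\ref{lem:basic}(b) to select a $2^{-k-2}$-accurate $N=N(k)$ with $d_N(x_N,x_j)\leq2^{-k-2}$ for all $j\geq N$. Then $b_k=x_{N(k)}$ is within $2^{-k-1}$ of~$x$, which yields a matching point of~$\M^\Delta$. Given $(b_k)$, apply Lemma~\ref{lem:from-balls} to a one-point domain $\{a\}$ and the tuples $(a,1,b_k,2^{-k})$. For each $k$, the resulting $x_i=f(a)_i$ are eventually within $5\cdot2^{-k}$ of~$b_k$. So they form a slow point, which is the limit of the~$b_k$.

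On both sides, the open sets are the unions of $\Sigma^0_2$-classes of balls. This holds by Lemma~\ref{lem:basic}(c) and Proposition~\ref{prop:belanger}(a).

Given a slow code $f$, take $R$ from Lemma~\ref{lem:to-balls}. Let $(a,r)\Phi(b,s)$ hold if some $(a_0,r_0,b_0,s_0)\in R$ has $(a,r)<(a_0,r_0)$ and $(b_0,s_0)<(b,s)$. This relation is $\Sigma^0_2$ and satisfies~(C2). It inherits property (a) of the lemma, which yields (C1) if we take $c=a$. By (a) and~(b), it is defined with value $f(x)$ at each $x\in\dom(f)$.

Conversely, consider a classical code $\Phi$ in~$\M^\Delta$. If $c$ lies in $B_r(a)$ and $B_{r'}(a')$, some pair $(c,\rho)$ is below both $(a,r)$ and $(a',r')$. So (C1) and (C2) allow us to apply Lemma~\ref{lem:from-balls} to~$\Phi$, which yields a code~$f$. Assume that $\Phi$ has value $y$ at~$x$. Given $\varepsilon>0$, take $(a,r)\Phi(b,s)$ with $x\in B_r(a)$ and $s<\varepsilon$. By~(C2), we may pass to a smaller ball to get $x\in B_{r/3}(a)$. Then $d(f(c)_i,y)\leq6\varepsilon$ holds for $c$ near $x$ and large~$i$. Hence we have $x\in\dom(f)$ and $f(x)=y$.
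\end{proof}

We can now characterize the theorems of slow analysis.

\begin{theorem}\label{thm:main}
For any sentence $\varphi$ of analysis, we have
\begin{align*}
\rca+\ipp\vdash\varphi^s\quad&\Leftrightarrow\quad\rcas+\J\vdash\varphi^c,\\
\rca+\stcoh\vdash\varphi^s\quad&\Leftrightarrow\quad\wkl_0^*+\J\vdash\varphi^c,\\
\rca+\ind_2\vdash\varphi^s\quad&\Leftrightarrow\quad\rca+\J\vdash\varphi^c,\\
\rca+\ind_2+\coh\vdash\varphi^s\quad&\Leftrightarrow\quad\wkl_0+\J\vdash\varphi^c.
\end{align*}
\end{theorem}
\begin{proof}
Each theory on the left proves~$\ipp$. By Proposition~\ref{prop:belanger}, a model $\M$ of $\rca+\ipp$ satisfies it precisely if $\M^\Delta$ satisfies the theory on the right. By Proposition~\ref{prop:inversion}, all countable models of the latter have the form~$\M^\Delta$. Now apply Theorem~\ref{thm:transfer} and completeness.
\end{proof}

\begin{corollary}\label{cor:no-wkl}
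Let $\Gamma$ be a set of slow readings of sentences of analysis. If $\rca+\ipp+\Gamma$ is consistent, it does not prove~$\wkl$.
\end{corollary}
\begin{proof}
Take a countable model~$\M_0$. Proposition~\ref{prop:inversion} yields $\M\vDash\rca+\ipp+\neg\wkl$ with $\M^\Delta=\M_0^\Delta$. Two applications of Theorem~\ref{thm:transfer} give $\M\vDash\Gamma$.
\end{proof}

This is compatible with the reversals to $\aca$ in Propositions~5.16 and~7.21 of~\cite{fpu}. The statements there demand a function $\N\to\N$ or a uniform sequence, not just a family of points.

\begin{theorem}\label{thm:optimal}
Let $\varphi$ be a sentence of analysis such that $\varphi^c$ is provable in $\wkl_0$ and equivalent to a $\Pi^1_2$-sentence over~$\rcas$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item We have $\rca+\stcoh\vdash\varphi^s$.
\item The theory $\rca+\ipp+\varphi^s$ is $\Pi^1_1$-conservative over $\rca+\ipp$.
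\end{enumerate}
\end{theorem}
\begin{proof}
That (i) implies (ii) holds since $\coh$ is $\Pi^1_1$-conservative over $\rca+\ipp$, as shown by Chong, Slaman and Yang~\cite{csy}.

For the converse, write $\varphi^c$ as $\forall Z\,\psi(Z)$ with $\psi\in\Sigma^1_1$. By Section~3 of~\cite{fkwy}, every formula is equivalent to a $\Pi^1_1$-formula over $\wkl_0^*+\neg\ind_1$. Let $\pi(Z)$ be such a formula for~$\psi(Z)$, and let $\chi$ be the $\Pi^1_1$-sentence $\ind_1\lor\forall Z\,\pi(Z)$.

We claim that any countable $\mathcal N\vDash\rcas+\varphi^c$ satisfies~$\chi$. Assume that $\ind_1$ fails in~$\mathcal N$. By~\cite{simpson-smith}, we can add sets to $\mathcal N$ to obtain a model of $\wkl_0^*$, in which $\ind_1$ still fails. For $Z\in\mathcal N$, the statement $\psi(Z)$ passes up to this model. So $\pi(Z)$ holds there and passes down to~$\mathcal N$.

The assertion $\M^\Delta\vDash\chi$ is a $\Pi^1_1$-statement about~$\M$. By the claim and Theorem~\ref{thm:transfer}, it follows from $\rca+\ipp+\varphi^s$. By~(ii), it follows from $\rca+\ipp$. So for $\M\vDash\rca+\stcoh$ we get $\M^\Delta\vDash\wkl_0^*+\chi$. If $\M^\Delta$ satisfies $\ind_1$, it satisfies $\wkl_0$ and hence~$\varphi^c$. Otherwise, it satisfies $\forall Z\,\pi(Z)$ and hence again~$\varphi^c$. Thus we have $\M\vDash\varphi^s$.
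\end{proof}

\section{Paracompactness and Tietze's theorem}\label{sect:base}

In this section, we remove the additional axioms from Propositions~4.9 and~4.12 of~\cite{fpu} and extend both results to all spaces. We begin with a variant of the construction in Proposition~4.4 of that paper.

\begin{lemma}[$\rca$]\label{lem:bump}
For any family of open sets $U_n\subseteq X$, there is a family of continuous $g_n\colon X\to[0,2^{-n}]$ with $U_n=\{x:g_n(x)>0\}$ such that $g=\sup_ng_n$ exists as a continuous function.
\end{lemma}
\begin{proof}
Let $P$ be the $\Pi^0_1$-class of tuples $t=(n_t,a_t,r_t,u)$ with $(v,a_t,r_t)\in U_{n_t}$ for all $v\geq u$. Put
\[
g_n(c)_i=\max\big(\{0\}\cup\{2^{-t}\min(1,r_t-d_i(c,a_t)):t\in P_i\text{ and }n_t=n\}\big).
\]
Define $g$ in the same way without the condition $n_t=n$. Assume that $i,j$ are $\eta$-accurate and that $P_i,P_j$ agree with $P$ on~$[0,k]$. We then have
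\[
|g_n(c)_i-g_n(c')_j|\leq d(c,c')+2\eta+2^{-k},
\]
and likewise for~$g$. So the functions are defined everywhere. For $t\leq k$, the term of $t$ at $(c,i)$ is within $d(c,x)+\eta$ of $2^{-t}\min(1,r_t-d(x,a_t))$. Hence $g_n(x)$ is the supremum of zero and these reals for $t\in P$ with $n_t=n$. The analogous fact holds for~$g$, and the claims follow.
\end{proof}

The following proof uses a standard device for partitions of unity, which is attributed to M.~Mather.

\begin{theorem}[$\rca$]
Any open cover $(U_n)$ of a space admits a locally finite open cover $(V_n)$ with $V_n\subseteq U_n$.
\end{theorem}
\begin{proof}
Put $V_n=\{x:2g_n(x)>g(x)\}\subseteq U_n$. If $R_n$ arises from $2g_n-g$ by Lemma~\ref{lem:to-balls}, then $V_n$ is the union of the $B_r(a)$ with $(a,r,b,s)\in R_n$ for some $b>s$. So we have a family of open sets, by Lemma~\ref{lem:basic}(c). It is a cover because $g=\sup_ng_n$ is positive. Any point has a neighbourhood on which $g$ exceeds some~$2^{-k}$. This neighbourhood misses $V_n$ for all $n>k$.
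\end{proof}

A Banach space is given by a countable $\Q$-vector space $V$ with a seminorm whose values have a rate (Definition~II.10.1 of~\cite{simpson}). Its points are still slow. The rate is no restriction on spaces in our sense: if $i$ is $1$-accurate, then $2^{-k}d_i(2^kv,0)$ is within $2^{-k}$ of~$\|v\|$.

Let $f$ be a function code from a space $X$ into a Banach space. Write $A_n$ for the set of $a\in A$ with $a\leq n+\min A$. For $c\in A$ we define
\begin{equation}\label{eq:interpolation}
F_{n,i}(c)=\frac{\sum_{a\in A_n}w_a\cdot f(a)_n}{\sum_{a\in A_n}w_a}\quad\text{with}\quad w_a=\Big(2^{-n}+\min_{a'\in A_n}d_i(c,a')-d_i(c,a)\Big)^+.
\end{equation}
The denominator is at least~$2^{-n}$.

\begin{lemma}[$\rca$]\label{lem:interpolation}
For $x\in\dom(f)$, the vectors $F_{n,i}(c)$ tend to $f(x)$ for $c\to x$ and $n,i\to\infty$.
\end{lemma}
\begin{proof}
Assume that $c$ and some element of $A_n$ lie in $B_\delta(x)$, that we have $2^{-n}<\delta$, and that $i$ is $\delta$-accurate. Then $w_a>0$ entails $d_i(c,a)<4\delta$ and hence $a\in B_{6\delta}(x)$. For small $\delta$ and large~$n$, we thus form a convex combination of vectors that are uniformly close to~$f(x)$.
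\end{proof}

To extend a function, we stop its approximation at a time that grows as we approach the closed set. This avoids the recursion in the usual proof.

\begin{theorem}[$\rca$]
Any continuous $f\colon C\to\R$ on a closed subset $C$ of a space $X$ has a continuous extension $h\colon X\to\R$. If $f$ maps into $[-1,1]$, we can ensure that $h$ does.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bump}, take a continuous $g$ with non-negative code that vanishes precisely on~$C$. Extend $n\mapsto F_{n,i}(c)$ to rational indices $\tau\geq0$ by linear interpolation. Put
\[
h(c)_i=F_{\tau,i}(c)\quad\text{for}\quad\tau=\frac1{g(c)_i+2^{-i}}.
\]
Let $c\to x$ and $i\to\infty$. For $x\in C$ we get $\tau\to\infty$, so that $h(c)_i$ tends to $f(x)$ by Lemma~\ref{lem:interpolation}.

For $x\notin C$, the index $\tau$ tends to $1/g(x)$ and is eventually below some $T\in\N$. Then $h(c)_i$ is a fixed function of $\tau\in[0,T]$ and the vector $(d_i(c,a))_{a\in A_T}$. This function is Lipschitz, as it involves finitely many rationals $f(a)_n$ and denominators of size at least~$2^{-T}$. For $\eta$-accurate $i,j$, the vectors at $(c,i)$ and $(c',j)$ differ by at most $d(c,c')+2\eta$. Hence we have $x\in\dom(h)$. For the last claim, truncate all $f(a)_n$ to $[-1,1]$ beforehand.
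\end{proof}

\section{The strong cohesive principle beyond the real line}

In this section, we extend the second cluster of~\cite{fpu}. We give direct proofs in $\rca+\stcoh$, since a transfer of the classical proofs in $\wkl_0$ would cost $\Sigma^0_2$-induction.

\begin{lemma}[$\rca+\stcoh$]\label{lem:compact}
Let $X$ be a compact space.

(a) Any double sequence of $c_{kn}\in A$ admits an infinite $C\subseteq\N$ such that $(c_{kn})_{n\in C}$ is Cauchy for each~$k$.

(b) Let $\theta(c,N)$ be a $\Pi^0_1$-property that persists when $N$ grows. Assume that each point $x$ admits an $N$ with $\theta(c,N)$ for all $c\in A\cap B_{1/N}(x)$. Then some $N$ satisfies $\theta(c,N)$ for all $c\in A$.
\end{lemma}
\begin{proof}
(a) Apply $\coh$ to the sets $R_{k,i,a,q}=\{n:d_i(c_{kn},a)<q\}$ to get~$C$. Given $k$ and a rational $\varepsilon>0$, take an $\varepsilon$-accurate $i$ and a finite $\varepsilon$-net. Each $n$ lies in $R_{k,i,a,2\varepsilon}$ for some $a$ in the net. By $\ipp$, one $a$ works for infinitely many $n\in C$ and hence for almost all. The corresponding $c_{kn}$ have mutual distance below~$6\varepsilon$.

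(b) Otherwise, we can search for $c_N$ with $\neg\theta(c_N,N)$. By~(a), a subsequence forms a point. The assumption fails at this point.
\end{proof}

\begin{theorem}\label{thm:compact}
The following are equivalent over $\rca$:
\begin{enumerate}[label=(\roman*)]
\item The strong cohesive principle $\stcoh$.
\item Any sequence of points in a compact space has a convergent subsequence.
\item Any open cover $(U_n)$ of a compact space has a finite subcover.
\item Any continuous function on a compact space is uniformly continuous.
\item Any continuous real-valued function on a compact space has a maximum.
\item Any pointwise equicontinuous sequence of functions between compact spaces has a subsequence that converges uniformly to a continuous function.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of (ii)--(vi) implies (i) already for intervals, by Theorems~5.15, 6.1, 7.9 and~7.18 of~\cite{fpu}. So assume~(i).

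For (ii), uniformity gives $d(x_n,x_{nn})\to0$. We can thus apply part~(a) of Lemma~\ref{lem:compact} to the~$x_{nn}$.

For (iii), take $P$ as in the proof of Lemma~\ref{lem:bump}. Let $\theta(c,N)$ say that each $i\geq N$ admits a $t\in P_i$ with $t\leq N$ and $d_i(c,a_t)\leq r_t-1/N$. Since we have a cover, part~(b) applies and yields a global~$N$. Take a $1/(3N)$-accurate $i\geq N$ with $P_i\cap[0,N]\subseteq P$. Any point is within $1/(3N)$ of some $c\in A$. So it lies in $B_{r_t}(a_t)\subseteq U_{n_t}$ for some $t\in P$ with $n_t\leq t\leq N$.

For (iv), fix a rational $\varepsilon>0$. Let $\theta(c,N)$ say that $d_i(c,c')<1/N$ implies $d_i(f(c)_i,f(c')_i)\leq\varepsilon$, for all $c'$ and all $i\geq N$. Near a given $x\in\dom(f)$, this holds for all large~$N$. For the global $N$ from part~(b), we see that $d(x,y)<1/N$ entails $d(f(x),f(y))\leq\varepsilon$.

For (v), choose $c_n\in A_n$ with $f(c_n)_n$ maximal. A subsequence of $(c_n)$ forms a point~$x$. Along it, $f(c_n)_n$ tends to~$f(x)$. This yields $f(a)\leq f(x)$ for all $a\in A$, and by continuity for all points.

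For (vi), use part~(a) to find $n(0)<n(1)<\ldots$ such that $f(c)_k:=f_{n(k)}(c)_{n(k)}$ is Cauchy in $k$ for each~$c$. Fix $x$ and~$\varepsilon$. As we have an equicontinuous sequence, some $N$ satisfies $d(f_n(c)_i,f_n(x))\leq2\varepsilon$ for all $n$, all $c\in B_{1/N}(x)$ and all $i\geq N$. By the Cauchy property for one such~$c$, we can increase $N$ to get $d(f_{n(k)}(x),f_{n(l)}(x))\leq5\varepsilon$ for $k,l\geq N$. It follows that we have
\[
d\big(f_{n(k)}(c)_i,f_{n(l)}(c')_j\big)\leq9\varepsilon\quad\text{for }c,c'\in A\cap B_{1/N}(x)\text{ and }i,j,k,l\geq N.
\]
This shows $x\in\dom(f)$. It also allows us to apply part~(b) to the property that $d_i(f(c)_i,f_{n(k)}(c)_i)\leq10\varepsilon$ holds for all $i,k\geq N$. For the resulting $N$, we get $d(f(x),f_{n(k)}(x))\leq10\varepsilon$ for all $x$ and all $k\geq N$.
\end{proof}

Classically, the next statements belong to $\wkl_0$, by work of Shioji and Tanaka~\cite{shioji-tanaka}. Their reversal builds on Orevkov's retraction of the square onto its boundary. We obtain such a retraction by moving the centre along a path without limit points.

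\begin{theorem}\label{thm:brouwer}
The following are equivalent over $\rca$:
\begin{enumerate}[label=(\roman*)]
\item The strong cohesive principle $\stcoh$.
\item Schauder's theorem: In a Banach space, let $A\subseteq V$ be closed under rational convex combinations. If the space $K$ with dense set $A$ is compact, any continuous $f\colon K\to K$ has a fixed point.
\item Brouwer's theorem: For all $m$, any continuous $f\colon[-1,1]^m\to[-1,1]^m$ has a fixed point.
\item Brouwer's theorem for $m=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
To show that (i) implies (ii), we claim that each $n$ admits $c\in A$ and $i\geq n$ with $\|c-F_{n,i}(c)\|<2^{-n}$. The claim only uses that $f$ is a code with values in~$A$, and it is arithmetical in the data. As $\wkl_0$ is $\Pi^1_1$-conservative over $\rca$ (Corollary~IX.2.6 of~\cite{simpson}), we may prove it in $\wkl_0$ with classical reals.

For $\lambda$ in the standard simplex on $A_n$, put $p(\lambda)=\sum_a\lambda_af(a)_n$. Send $\lambda$ to the normalized weights from (\ref{eq:interpolation}), computed with the exact distances from~$p(\lambda)$. This continuous map has a fixed point, by Theorem~IV.7.6 of~\cite{simpson}. The claim holds with $c=p(\lambda)$ for a nearby rational $\lambda$ and large~$i$.

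We now search for witnesses $c_n$ and~$i_n$. By Lemma~\ref{lem:compact}, a subsequence of $(c_n)$ forms a point~$x$. Lemma~\ref{lem:interpolation} yields $f(x)=x$.

Since (iii) and (iv) are special cases, it remains to refute (iv) when (i) fails. By Kreuzer's result (Lemma~5.13 of~\cite{fpu}), we then have rationals $q_n\in[-1/2,1/2]$ without a Cauchy subsequence. We may assume $q_0=0$. Each real $x$ has some positive distance bound from almost all~$q_n$. Otherwise, we could search for increasing $n(k)$ and $j(k)$ with $|q_{n(k)}-x_{j(k)}|<2^{-k}$, which would make $(q_{n(k)})$ Cauchy.

Consider rationals $p,q,r\in[-1/2,1/2]$ and $0<\eta\leq1/2$. Let $h$ fix $\pm1$, send $p$ to~$q$, and be affine on $[-1,p]$ and~$[p,1]$. The map
\[
(u,v)\mapsto\Big(u+\big(1-|v-r|/\eta\big)^+\cdot(h(u)-u),\ v\Big)
\]
permutes the rational points of the square and sends $(p,r)$ to $(q,r)$. It fixes the boundary and all points with $|v-r|\geq\eta$. Its slopes in $u$ lie in $[1/3,3]$, so that it is bi-Lipschitz with a constant that can be computed from~$\eta$. There is an analogous vertical map.

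With $\eta=2^{-n-1}$, let $H_n$ be the vertical map from $(q_{n+1},q_{n+1})$ to $(q_{n+1},q_n)$ followed by the horizontal map from there to $(q_n,q_n)$. It fixes $(u,v)$ when $|u-q_{n+1}|$ and $|v-q_n|$ are at least~$\eta$. The maps $G_n=H_0\circ\ldots\circ H_{n-1}$ are bi-Lipschitz, fix the boundary and send $(q_n,q_n)$ to the origin. For rational $z$ in the square, put
\[
f(z)_n=-G_n(z)/\|G_n(z)\|,
\]
with value zero in case $G_n(z)=0$.

Given a point $x$, take $\delta>2^{-N}$ such that both coordinates of $x$ have distance above $2\delta$ from all $q_n$ with $n\geq N$. For rational $z\in B_\delta(x)$ and $n\geq N$, we get $G_n(z)=G_N(z)$. These values are bounded away from zero, because $z$ has distance above $\delta$ from $(q_N,q_N)$. So $f(z)_n$ is Lipschitz on this ball and independent of $n\geq N$, which yields $x\in\dom(f)$. The value $f(x)$ always lies on the boundary, where we have $f(x)=-x$. Hence there is no fixed point.
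\end{proof}

The following reversals adapt the classical method of encoding a sign, which goes back to Aberth for Peano's theorem and to Bishop, Metakides, Nerode and Shore for Hahn-Banach (see Sections~IV.8 and~IV.9 of~\cite{simpson}, and~\cite{brown-simpson}).

\begin{theorem}\label{thm:peano}
The following are equivalent over $\rca+\ipp$:
\begin{enumerate}[label=(\roman*)]
\item The cohesive principle $\coh$.
\item Peano's theorem: Any continuous $f\colon[0,1]\times[-1,1]^m\to[-1,1]^m$ admits a differentiable $y\colon[0,1]\to[-1,1]^m$ with $y(0)=0$ and $y'(t)=f(t,y(t))$.
\item The Hahn-Banach theorem: Consider families of points $x_n$ in a Banach space and of reals $c_n$ with $|\sum q_nc_n|\leq\|\sum q_nx_n\|$ for all finite rational sequences~$q$. Then some continuous linear functional $F$ of norm at most one has $F(x_n)=c_n$ for all~$n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first derive (ii) from~(i). Let $y_k$ be the rational polygon with $y_k(0)=0$ and slope $f(j/k,y_k(j/k))_k$ on $[j/k,(j+1)/k]$. These $1$-Lipschitz functions have exact rational codes and thus form a sequence. By Theorem~\ref{thm:compact}, a subsequence converges uniformly to some~$y$. Given $t$ and $\varepsilon$, take $N$ such that $f(c)_i$ is within $\varepsilon$ of $f(t,y(t))$ for $c\in B_{1/N}(t,y(t))$ and $i\geq N$. For large $k$ in the subsequence, all slopes of $y_k$ on $B_{1/(4N)}(t)$ are values of this kind. So on this ball, the difference quotients of $y_k$ and hence of $y$ are within $\varepsilon$ of $f(t,y(t))$.

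Next, we derive (iii) from~(i). By pulling back the seminorm along a linear surjection, we may assume that $V$ has a basis $(e_j)$ with $\|e_j\|\leq1$. Let $P$ be the $\Pi^0_1$-class of tuples $t=(v_t,\rho_t,q^t,N_t)$ with $v_t\in V$, $\rho_t\in\Q$ and
\[
\Big\|v_t-\sum_nq^t_nx_{ni}\Big\|+\sum_nq^t_nc_{ni}\leq\rho_t\quad\text{for all }i\geq N_t.
\]
For finitely many $t\in P$, the inequalities $\ell(v_t)\leq\rho_t$ have a solution by a linear map $\ell\colon V\to\Q$ of finite support. If not, Farkas' lemma (provable in $\rca$ by Fourier-Motzkin elimination) gives rationals $\lambda_t\geq0$ with $\sum\lambda_tv_t=0$ and $\sum\lambda_t\rho_t<0$. For $q=\sum\lambda_tq^t$, the triangle inequality then yields $\|\sum q_nx_n\|+\sum q_nc_n<0$, against the assumption. Note that the inequalities $\ell(\pm e_j)\leq1$ arise from tuples in~$P$.

By Lemma~\ref{lem:basic}(a), we can search for $i\geq k$ and an $\ell_k$ with $|\ell_k(e_j)|\leq1$ for all $j$ that solves the inequalities for $t\in P_i\cap[0,k]$. By Lemma~\ref{lem:compact}, all coordinates converge along one subsequence. Using $\ipp$ for finite sums, we get a linear $\ell\colon V\to\R$ that solves the inequalities for all $t\in P$. In particular, we have $|\ell(v)|\leq\|v\|$ and $|\ell(v)-c_n|\leq\|v-x_n\|$. Apply Lemma~\ref{lem:from-balls} to the tuples $(v,r,b,s)$ with $|\ell(v)-b|+r<s$. This yields a continuous extension $F$ of $\ell$ to the whole space, which is as required.

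For the reversals, it suffices to separate disjoint $\Sigma^0_2$-classes $S_0,S_1$ of positive integers, by Proposition~\ref{prop:belanger}. View them as open sets in the discrete space~$\N$. Subtracting the functions from Lemma~\ref{lem:bump}, we get a family of reals $\delta_n$ with approximations in $[-1,1]$ that are positive on $S_0$ and negative on~$S_1$. We will find a family of reals $z_n$ and rationals $\alpha<\beta$ with
\begin{equation}\label{eq:sign}
\delta_n<0\ \Rightarrow\ z_n\leq\alpha\qquad\text{and}\qquad\delta_n>0\ \Rightarrow\ z_n\geq\beta.
\end{equation}
Then Lemma~\ref{lem:basic}(b) selects a true statement among $z_n>\alpha$ and $z_n<\beta$ for each~$n$, which gives the separation.

Assuming (iii), work in $\ell_1$ with $x_n=e_{2n}+\delta_ne_{2n+1}$ and $c_n=1+|\delta_n|$. The hypothesis holds by $\|\sum q_nx_n\|=\sum|q_n|c_n$. For $\delta_n\neq0$, the equation $F(x_n)=c_n$ forces $z_n=F(e_{2n+1})$ to be the sign of~$\delta_n$. This gives~(\ref{eq:sign}).

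Before we use (ii), we note that a differentiable $u\colon[a,b]\to\R$ with $u'\leq0$ has $u(b)\leq u(a)$, for rational $a<b$. By Theorem~\ref{thm:transfer}, we may argue classically in~$\rcas$. Assume that the slope over $[a,b]$ exceeds $\varepsilon>0$. Approximate the slopes over the dyadic subintervals of level $k$ by rationals, up to $2^{-k-3}\varepsilon$. Always pass to the half with the larger approximation. This is a bounded recursion, and step $k$ lowers the approximation by at most $3\cdot2^{-k-4}\varepsilon$. So all chosen slopes exceed~$\varepsilon/4$, which contradicts $u'\leq0$ at the limit point. Applying this fact to $(u^+)^2$, we get a comparison principle: if we have $u(a)\leq0$, and $u'\leq0$ wherever $u>0$, then we have $u\leq0$ throughout.

Put $w(s)=(s-s^2)^+$, which has maximum $1/4$ and integral~$1/6$. With $\sigma(Y)=\min(1,\sqrt{Y^+})$, define
\[
G_n(s,Y)=12\,w(s-1)\big(\sigma(-Y)-\sigma(Y)\big)+\delta_nw(s-2)+w(s-3)\sigma(Y).
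\]
Set $f(0,y)=0$ and $f(4^{-n}s,16^{-n}Y)=4^{-n}G_n(s,Y)$ for $n\geq1$ and $s\in[1,4]$. To get a code, replace $\delta_n$ by $\delta_{ni}$ and evaluate up to~$2^{-i}$. It is defined everywhere, since $G_n$ vanishes for $s\in\{1,4\}$ and we have $|f(t,y)|\leq\min(3t,3/4)$.

Let $y$ be a solution by~(ii). We have $f\leq2t$ for $y>0$ and $f\geq-2t$ for $y<0$. So comparison yields $|y(t)|\leq t^2$. For fixed~$n$, the function $Y(s)=16^ny(4^{-n}s)$ thus satisfies $Y'=G_n(s,Y)$ and $|Y(1)|\leq1$. On $[1,2]$, we compare with the solutions
\[
\pm\Big(6\int_s^2w(r-1)\,dr\Big)^2,
\]
which run from $\pm1$ to zero. As $G_n$ is non-increasing in $Y$ there, we get $Y(2)=0$ and hence $Y(3)=\delta_n/6$. On $[3,4]$, the function $\min(Y,0)^2$ has derivative zero. So $\delta_n<0$ entails $Y(4)<0$. For $\delta_n>0$, the bounds $0\leq Y'\leq1/4$ give $0<Y<1$ on~$[3,4]$. Then $\sqrt Y$ has derivative $w(s-3)/2$, which yields $Y(4)\geq1/144$. Thus (\ref{eq:sign}) holds for $z_n=16^ny(4^{1-n})$.
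\end{proof}

\section{Two theorems with logical strength}

In this section, we show that the Baire category theorem and the limit superior lead beyond the conservative theories.

The Baire category theorem says that any family of dense open sets has a dense intersection. The following counting argument is modelled on the result of Hirschfeldt, Shore and Slaman that $\Pi^0_1$-genericity and $\ipp$ imply $\ind_2$ (Theorem~4.3 of~\cite{hss}). Here the generic object is only a slow real.

\begin{theorem}\label{thm:baire}
The following are equivalent over $\rca+\ipp$:
\begin{enumerate}[label=(\roman*)]
\item The principle of $\Sigma^0_2$-induction.
\item The Baire category theorem for all spaces.
\item The Baire category theorem for $\R$.
\end{enumerate}
\end{theorem}
\begin{proof}
The classical theorem holds in $\rca$ (Theorem~II.5.8 of~\cite{simpson}). So (i) implies (ii) by Proposition~\ref{prop:belanger} and Theorem~\ref{thm:transfer}. By the same results, it remains to derive $\ind_1$ from the classical reading of (iii) over~$\rcas$.

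Assume that $\exists u\,\theta(i,u)$ with bounded $\theta$ holds for $i=0$, is preserved under successor, and fails for $i=m$. Let $c(z)$ be the least $i\leq m$ such that no $u<z$ satisfies $\theta(i,u)$. The function $c$ is non-decreasing. It is not eventually constant, since we always have $\exists u\,\theta(c(z),u)$. So $Z=\{z>0:c(z)>c(z-1)\}$ is unbounded, and $c$ maps it injectively into $\{1,\ldots,m\}$. For $j\leq m$, consider the open set
\[
U_j=\left\{x\in\R:\frac j{m+1}<zx-l<\frac{j+1}{m+1}\text{ for some }z\in Z\text{ and }l\in\mathbb Z\right\}.
\]
It is dense because $Z$ is unbounded. Take an $x$ in all $U_j$, and search for a witness $z(j)\in Z$ for each $j\leq m$. The fractional part of $z(j)\cdot x$ determines~$j$. Hence $j\mapsto c(z(j))$ is an injection from $\{0,\ldots,m\}$ into $\{1,\ldots,m\}$. It exists as a set and thus has a finite code, which contradicts the finite pigeonhole principle.
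\end{proof}

The intermediate value theorem is equivalent to $\ipp$, by Theorem~3.8 of~\cite{fpu}. Together with the Baire category theorem, it therefore yields $\ind_2$ and hence the consistency of~$\rca$.

We now turn to~$\ls$. A real $z$ is the limit superior of $(x_n)$ if, for each $\varepsilon>0$, we have $x_n<z+\varepsilon$ for almost all $n$ and $x_n>z-\varepsilon$ for infinitely many~$n$.

\begin{theorem}\label{thm:ls}
The following are equivalent in any model $\M\vDash\rca$:
\begin{enumerate}[label=(\roman*)]
\item Any bounded sequence of reals has a limit superior.
\item We have $\ipp$, and any $\Sigma^0_2$-class is $\Delta^0_2$ (possibly in a new set parameter).
\item We have $\ipp$ and $\M^\Delta\vDash\aca$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:belanger}, statement (ii) yields $\Sigma^0_1$-comprehension in $\M^\Delta$ and hence~(iii). Classically, $\aca$ provides the limit superior (Lemma~III.2.1 of~\cite{simpson}). So (iii) implies (i) by Theorem~\ref{thm:transfer}, even for families.

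Now assume~(i). The limit superior of a colouring $\N\to\{0,\ldots,N\}$ is within $1/3$ of infinitely many of its terms. These have the same colour, which proves~$\ipp$. Given $S=\{k:\exists u\forall v\,\theta(k,u,v)\}$ with bounded~$\theta$, put
\[
S(n,s)=\{k\leq n:\exists u\leq n\,\forall v<s\ \theta(k,u,v)\}\quad\text{and}\quad w(n,s)=\sum_{k\in S(n,s)}2^{-k}.
\]
The sets $S(n,s)$ grow with $n$ and shrink with~$s$. By Lemma~\ref{lem:basic}(a), they reach final values $S(n)$, and they do so simultaneously for all $n$ below any bound. Write $w(n)$ for the final sum. We define a bounded sequence of rationals, indexed by codes of pairs, by
\[
y_{(n,s)}=\begin{cases}w(n,s)&\text{if }s=0\text{ or }w(n,s)\neq w(n,s-1),\\2&\text{otherwise}.\end{cases}
\]
By (i), it has a limit inferior~$z$. For any $m$, the terms with $n\geq m$ are at least $w(m)$, and almost all terms with $n<m$ equal~$2$. This gives $w(m)\leq z$. On the other hand, $w(n)$ occurs at some index $(n,s)\geq n$. So for any $\varepsilon>0$, we have $w(n)>z-\varepsilon$ for all large~$n$. We obtain
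\[
k\notin S\quad\Leftrightarrow\quad\text{some $n$ satisfies }k\notin S(n)\text{ and }w(n)>z-2^{-k}.
\]
Indeed, if the right side held for some $k\in S$, we would get $w(n')\geq w(n)+2^{-k}>z$ for large~$n'$. The right side is $\Sigma^0_2$ in $z$ and the parameters of $\theta$, since $S(n)=S(n,s)$ is a $\Pi^0_1$-property and strict inequality between reals is~$\Sigma^0_2$. Hence $S$ is~$\Delta^0_2$.
\end{proof}

Statement (ii) asserts the existence of relatively high sets. It is a form of the domination principle of H\"olzl, Jain and Stephan~\cite{hjs}, which is known to yield arithmetical induction in the presence of $\ipp$ (see Section~3 of~\cite{bchs}).

\begin{corollary}\label{cor:ls}
(a) For any sentence $\varphi$ of analysis, $\rca+\ls\vdash\varphi^s$ is equivalent to $\aca\vdash\varphi^c$.

(b) The theory $\rca+\ls$ proves $\stcoh$ and has the same $\Pi^1_1$-consequences as~$\aca$. In particular, its first-order part is Peano arithmetic.

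(c) The theory $\rca+\ls$ has an $\omega$-model in which $\wkl$ fails.
\end{corollary}
\begin{proof}
(a) Argue as for Theorem~\ref{thm:main}, using the previous theorem.

(b) For $\M\vDash\rca+\ls$ we have $\M^\Delta\vDash\aca$, so that $\coh$ holds by Proposition~\ref{prop:belanger}. Any $\Pi^1_1$-sentence passes down from $\M^\Delta$ to~$\M$. Conversely, $\aca$ proves statement (ii) above and hence~$\ls$.

(c) Apply Proposition~\ref{prop:inversion} to the $\omega$-model of arithmetical sets.
\end{proof}

\end{document}
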